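# One covector, two complements: a short proof of the higher-order Skinner–Rusk equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the central result of Prieto-Martínez's thesis. For higher-order mechanics and second-order field theory, the unified (Skinner–Rusk) equations determine a unique Legendre map and recover the Lagrangian and Hamiltonian formalisms. One argument covers all cases. We compute a single covector and restrict it to three subspaces, and both converse implications then follow by linear algebra. We also correct three accompanying claims of the thesis.

## 1. Known results and what is new

Skinner and Rusk [SR] combined Lagrangian and Hamiltonian mechanics on the product of the velocity and momentum spaces. The thesis [T] extends this construction to higher order. It labels no single theorem as the main one. Its central result is that the unified equations determine the Legendre map, and that their holonomic solutions correspond to the solutions of the other two formalisms. This is proved three times:

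- for autonomous mechanics of order $k$ (Chapter 3, [PR1]);
- for non-autonomous mechanics of order $k$ (Chapter 5, [PR2]);
- for second-order field theory (Chapter 6, [PR3]; the variational form is in [PR4]).

These are the only proofs of the full statement that I know. Campos, de León, Martín de Diego and Vankerschaver [CLMV] and Vitagliano [V1] treat field theories of every order. They use unsymmetrised momenta, which the field equations do not determine, so they do not obtain the Legendre map of [T].

Several ingredients below are known.

- Formula (4) is the usual coordinate form of the unified equations [CLMV, V1, T]. Vitagliano [V2] derives it briefly by treating momenta as Lagrange multipliers.
- Testing on vectors vertical over the configuration bundle is Krupka's Lepage condition [K].
- The splitting in Step 4 is used for first-order theories in [ELMMR].
- Descent of the energy along connected fibres goes back to Gotay and Nester [GN].
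- For regularity and its relation to holonomy, see [Sh, KM, SC].

**What is new** is the proof. Its core is that the graph of the Legendre map is transverse to the fibres of the first projection, and for regular Lagrangians also to those of the second. The equation along either family of fibres can be read off from (4). This removes the following parts of the proof in [T]:

- the three separate treatments;
- the expanded tangency systems (§3.2.1, Propositions 5.6 and 6.6, Theorem 5.28);
- the rank comparison of the two Legendre maps (Propositions 5.5 and 6.5, whose long computations are omitted there);
- the calculations showing that the horizontal equations are redundant.

We never expand the differential of the Poincaré–Cartan form, and we use no result of the papers above.

The proof also gives more than [T] states. Holonomy up to order $k$ follows from the unified equations in field theory too, contrary to the remark after [T, Proposition 6.6]. Hence, for hyperregular field theories, extremals and Hamiltonian solutions are in bijection.

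## 2. Setting and statement

Let $\pi:E\to M$ be a fibre bundle over an oriented $m$-manifold, and let $\mathcal L$ be a Lagrangian density of order $k$. As in [T], assume that **$m=1$ or $k\le2$**. Everything is smooth, and sections may be local.

### Solutions

Let $Y\to M$ be a fibred manifold with an $m$-form $\Theta_Y$. The *defect* of a section $\psi$ is the density-valued covector

$$\Delta_\psi(\xi)=\psi^*(i_\xi\, d\Theta_Y),\qquad \xi\in T_{\psi(x)}Y .$$

At each point it depends only on the tangent plane of $\psi$. We call $\psi$ a *solution* if $\Delta_\psi=0$. This is the field equation in all three formalisms of [T]. If $f:Y\to Y'$ is a map over $M$ with $\Theta_Y=f^*\Theta_{Y'}$, then

$$\Delta_\psi=\Delta_{f\circ\psi}\circ Tf. \tag{1}$$

**Lemma.** The following are equivalent:

- (i) $\psi$ is a solution;
- (ii) $\Delta_\psi$ vanishes on vertical vectors;
- (iii) the tangent $m$-vector of $\psi$ contracts $d\Theta_Y$ to zero;
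- (iv) $\psi$ is critical for $\int\psi^*\Theta_Y$ under the flows of compactly supported vertical vector fields.

*Proof.* An $(m+1)$-form vanishes on an $m$-plane, so $\Delta_\psi$ vanishes on vectors tangent to $\psi$. This gives (i)⇔(ii). The contraction in (iii) is $\Delta_\psi$ up to a nonzero factor. By Cartan's formula and Stokes' theorem, the first variation along $Z$ is $\int\Delta_\psi(Z)$. Multiplying $Z$ by bump functions gives (ii)⇔(iv). ∎

### The unified space

Use fibred coordinates $(x^i,u)$. The fibre index of $u$ is suppressed, and contracted in products. Put $\eta=dx^1\wedge\dots\wedge dx^m$, $\eta_i=i_{\partial/\partial x^i}\eta$ and $\mathcal L=L\eta$.

The letters $I,K$ denote words in $1,\dots,m$. Sums run over all words of the indicated lengths, and repeated letters $i$ are summed. The jet coordinates $u_I$ are symmetric in $I$. Define symmetric coefficients $L^I$ by

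$$dL\wedge\eta=\sum_{|I|\le k}L^I\,du_I\wedge\eta .$$

Consider the $m$-covectors on $J^{k-1}\pi$ of the form

$$\omega=e\,\eta+\sum_{|I|<k}p^{Ii}\,du_I\wedge\eta_i,\qquad\text{with each }p^K\text{ symmetric in }K.$$

Symmetry is vacuous if $m=1$ or $k=1$. For $k=2$ it is intrinsic, because $p^{ij}$ is the tensor obtained by contracting $\omega$ with the vertical bundle $T^*M\otimes V\pi$ of $J^1\pi\to E$.

Let $P$ be the bundle of these covectors modulo multiples of $\eta$. Put

$$J=J^{2k-1}\pi,\qquad W=J\times_{J^{k-1}\pi}P,$$

with projections $\rho_1:W\to J$ and $\rho_2:W\to P$. Write $j\phi=j^{2k-1}\phi$.

A point $(j_x\phi,[\omega])$ of $W$ singles out the representative $\omega$ with $(j^{k-1}\phi)^*\omega=(j^k\phi)^*\mathcal L$ at $x$. Pulling back the tautological form by this choice gives a global $m$-form on $W$:

$$\Theta=\sum_{|I|<k}p^{Ii}\,du_I\wedge\eta_i-H\eta,\qquad H=\sum_{1\le|I|\le k}p^Iu_I-L. \tag{2}$$

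The pair $(W,\Theta)$ is $(\mathcal W_r,\Theta_r)$ of [T]. Our $p^{ij}$ is written $p^{1_i+1_j}/n(ij)$ there.

Consider a section of $J$ or $W$ lying over a section $\phi$ of $E$. It is *$k$-holonomic* if $u_I=\partial_I\phi$ for $|I|\le k$. It is *holonomic* if this holds for $|I|\le 2k-1$.

Let $D_i$ be the total derivatives. Define, by downward recursion,

$$\hat p^I=L^I\quad(|I|=k),\qquad \hat p^I=L^I-D_i\hat p^{Ii}\quad(0\le|I|<k). \tag{3}$$

Each $\hat p^I$ is symmetric and has order at most $2k-|I|$. The last one,

$$\hat p^\varnothing=\sum_{|I|\le k}(-1)^{|I|}D_IL^I,$$

is the Euler–Lagrange expression. We call $\phi$ an *extremal* if $\hat p^\varnothing\circ j^{2k}\phi=0$. For $1\le s\le k$ put

$$C_s=\{p^I=\hat p^I\text{ for }s\le|I|\le k\}\subset W .$$

An $m$-plane in $TW$, transverse to the fibres over $M$, is *admissible* if its defect is zero and the contact forms of $J$ vanish on it. The *constraint algorithm* starts from $W$. At each step it keeps the points of the current submanifold at which some admissible plane is tangent to that submanifold.

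### The theorem

Part 1 below defines the Legendre map $F:J\to P$. Following [T], we call $\mathcal L$:

- *regular* if $F$ is a submersion;
- *hyperregular* if it is regular and $F$ has a global section;
- *almost regular* if $F$ is a submersion with connected fibres onto a closed submanifold $P_0\subset P$.

For $m=1$ we have $\dim J=\dim P$. Regular then means that $F$ is a local diffeomorphism, and hyperregular means that it is a diffeomorphism (see Step 7).

**Theorem.**

1. **Legendre map.** The formulas $p^I=\hat p^I$, $1\le|I|\le k$, define a global map $F:J\to P$ over $J^{k-1}\pi$. The first $k$ steps of the constraint algorithm give $C_k\supset\dots\supset C_1$, and $C_1$ is the graph $W_L$ of $F$. Write $\iota=(\mathrm{id},F):J\to W$, and let $\Theta_L=\iota^*\Theta$ be the Poincaré–Cartan form.

2. **Unified formalism.** A section $\psi$ of $W$ over $\phi$ is a solution if and only if it is $k$-holonomic, $\rho_2\circ\psi=F\circ j\phi$, and $\phi$ is an extremal. In particular, the holonomic solutions are exactly the sections $\iota\circ j\phi$ with $\phi$ an extremal.

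3. **Lagrangian formalism.** A section $\chi$ of $J$ is a $k$-holonomic solution for $\Theta_L$ if and only if $\iota\circ\chi$ is a solution for $\Theta$. Moreover, $j\phi$ is a solution if and only if $\phi$ is an extremal, if and only if $\phi$ is critical for $\int(j\phi)^*\Theta_L$.

4. **Hamiltonian formalism.** If $\mathcal L$ is almost regular, there is a unique form $\Theta_h$ on $P_0$ with $F^*\Theta_h=\Theta_L$. A section $\chi$ of $J$ is a solution if and only if $F\circ\chi$ is.

5. **Regular case.** If $\mathcal L$ is regular, every solution for $\Theta_L$ is $k$-holonomic, and it is holonomic when $m=1$. If $\mathcal L$ is hyperregular, it is almost regular with $P_0=P$, and $\phi\mapsto F\circ j\phi$ is a bijection from extremals to solutions for $\Theta_h$.

In each part, the Lemma supplies the variational and tangent-multivector forms of the equation. The versions for vector and multivector fields are in §4.

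## 3. Proof

### Step 1. The computation

Let $\psi=(u_I(x),p^I(x))$ be any section of $W$, and let $\xi=(\delta u_I,\delta p^I)$ be a vertical vector. From (2),

$$i_\xi d\Theta=\sum_{|I|<k}\big(\delta p^{Ii}\,du_I-\delta u_I\,dp^{Ii}\big)\wedge\eta_i-\xi(H)\,\eta .$$

Pull back by $\psi$, using $dx^j\wedge\eta_i=\delta^j_i\eta$. With the convention that $p^I=0$ for $|I|=0$ and $|I|=k+1$, we get

$$\boxed{\;\Delta_\psi(\xi)=\Big[\sum_{|I|<k}(\partial_iu_I-u_{Ii})\,\delta p^{Ii}+\sum_{|I|\le k}(L^I-p^I-\partial_ip^{Ii})\,\delta u_I\Big]\eta .\;} \tag{4}$$

### Step 2. Three restrictions

**(A)** *$\Delta_\psi$ vanishes on $\ker T\rho_1$ if and only if $\psi$ is $k$-holonomic.*

These are the directions $\delta p$. The condition says that the symmetrisation of $\partial_iu_I-u_{Ii}$ vanishes for $|I|<k$. If $u_I=\partial_I\phi$ for all words of one length, then $\partial_iu_I$ is already symmetric, so $u_{Ii}=\partial_{Ii}\phi$. Induction on the length gives $k$-holonomy. The converse is clear.

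**(B)** *At points of $C_k$, both $\Delta_\psi$ and $dH$ vanish on $\ker T\rho_2$.*

These are the directions $\delta u_I$ with $|I|\ge k$. On them,

$$\Delta_\psi(\xi)=-\xi(H)\,\eta=\sum_{|I|=k}(L^I-p^I)\,\delta u_I\,\eta .$$

**(C)** *Let $\psi$ be $k$-holonomic over $\phi$. Then $\Delta_\psi$ vanishes on the vectors vertical over $E$ if and only if $p^I=\hat p^I\circ j\phi$ for $1\le|I|\le k$. In that case, for every vertical $\xi$,*

$$\Delta_\psi(\xi)=(\hat p^\varnothing\circ j^{2k}\phi)\,\delta u\;\eta. \tag{5}$$

The first sum in (4) is zero, and the vectors vertical over $E$ are those with $\delta u=0$. So the condition is $p^I=L^I\circ j^k\phi-\partial_ip^{Ii}$ for $1\le|I|\le k$. This is the recursion (3) along $\phi$. Only the term $I=\varnothing$ of (4) then remains, and it equals (5).

### Step 3. Parts 1 and 2

By (C), each $j\phi$ has exactly one lift to $W$ whose defect vanishes on the vectors vertical over $E$. This description uses no coordinates, and in every chart the lift is $p^I=\hat p^I\circ j\phi$. Every point of $J$ lies on some $j\phi$, so $F$ is globally defined. Part 2 now follows from (A), (C) and the Lemma.

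For the constraint algorithm, take a transverse plane on which the contact forms vanish. Let $G^I_j$ be the slope of $p^I$ along it in the direction $x^j$. By (4), the plane is admissible if and only if

$$p^I=L^I-G^{Ii}_i\qquad(|I|\le k). \tag{6}$$

The equations with $|I|=k$ define $C_k$. The others can always be met: take $G_j=0$ for $j\ne1$ and solve for $G^{I1}_1$. So the first step gives $C_k$.

Let $s\ge2$. The functions $\hat p^I$ with $|I|\ge s$ have order at most $2k-2$. Tangency to $C_s$ therefore means $G^I_j=D_j\hat p^I$ for $|I|\ge s$. By (3), the equations (6) with $|I|\ge s-1$ then say exactly that the point lies in $C_{s-1}$. The remaining equations involve only free slopes, and are met as before. So the step after $C_s$ gives $C_{s-1}$.

### Step 4. The first complement: part 3

Since $W_L$ is a graph over $J$,

$$TW=TW_L\oplus\ker T\rho_1\qquad\text{along }W_L.$$

By (1), $\Delta_{\iota\circ\chi}$ vanishes on the first summand if and only if $\chi$ is a solution. By (A), it vanishes on the second if and only if $\chi$ is $k$-holonomic. This proves the first assertion. With part 2, it shows that $j\phi$ is a solution exactly when $\phi$ is an extremal.

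Let $Z$ be a compactly supported vertical field on $E$. Apply (1) and (5) to its prolongation. The first variation of $\int(j\phi)^*\Theta_L$ is $\int(\hat p^\varnothing\circ j^{2k}\phi)(Z\circ\phi)\,\eta$. This proves the last assertion.

### Step 5. Descent: part 4

We have $F=\rho_2\circ\iota$, so $T\iota$ maps $\ker TF$ into $\ker T\rho_2$. Since $W_L\subset C_k$, (B) shows that $H\circ\iota$ is constant on the connected fibres of $F$. As $F:J\to P_0$ is a surjective submersion, $H\circ\iota=h\circ F$ with $h$ smooth. Hence

$$\Theta_h=\sum_{|I|<k}p^{Ii}\,du_I\wedge\eta_i-h\eta$$

satisfies $F^*\Theta_h=\Theta_L$. It is unique because $F^*$ is injective on forms on $P_0$, and so it is globally defined. The claim about solutions follows from (1), because $TF$ maps onto $TP_0$.

When $P_0=P$, the contraction of Step 1 gives Hamilton's equations

$$\partial_{(i}u_{I)}=h_{Ii},\qquad \partial_ip^{Ii}=-h^I\qquad(|I|<k). \tag{7}$$

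Here parentheses denote symmetrisation, and $h^I$, $h_I$ are the symmetric coefficients of $du_I$, $dp^I$ in $dh$.

### Step 6. The second complement

Let $\mathcal L$ be regular. That $F=\rho_2\circ\iota$ is a submersion means exactly that

$$TW=TW_L+\ker T\rho_2\qquad\text{along }W_L.$$

Let $\chi$ be any solution for $\Theta_L$, lying over $\phi$. Then $\Delta_{\iota\circ\chi}$ vanishes on the first summand by (1), and on the second by (B). So $\iota\circ\chi$ is a solution. By part 2,

$$\chi\text{ is }k\text{-holonomic},\qquad F\circ\chi=F\circ j\phi,\qquad\phi\text{ is an extremal}. \tag{8}$$

### Step 7. The fibres of $F$: part 5

Fix a point of $J^{k-1}\pi$. Over it, the top component of $F$ is the map

$$\lambda:(u_I)_{|I|=k}\longmapsto(L^I)_{|I|=k}$$

between vector spaces of equal dimension. Regularity makes $\lambda$ a submersion, so its derivative, the Hessian $A$, is invertible.

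Suppose $m=1$, and index words by their length. For $1\le r<k$, (3) gives

$$\hat p^{(k-r)}=(-1)^rA\,u_{(k+r)}+\text{terms of order less than }k+r.$$

So $F$ is injective on each fibre of $J\to J^k\pi$, and (8) yields $\chi=j\phi$.

Now let $m$ be arbitrary, and suppose that $F$ has a global section $\Upsilon$. Then $\lambda$ has a smooth right inverse $g$. The image of $g$ is open, because $g$ is a local diffeomorphism. It is closed, because it is the fixed set of $g\circ\lambda$. So $g$ is onto and $\lambda$ is injective.

Each fibre of $F$ therefore lies over a single point of $J^k\pi$. It is a point if $m=1$ or $k=1$. If $k=2$ it is an affine space, because $F$ is affine in the third derivatives. Thus $\mathcal L$ is almost regular with $P_0=P$.

By parts 3 and 4, each extremal $\phi$ gives a solution $F\circ j\phi$, from which $\phi$ is recovered by projection. Conversely, let $\sigma$ be a solution for $\Theta_h$. Then $\chi=\Upsilon\circ\sigma$ is a solution by part 4, and (8) gives $\sigma=F\circ j\phi$ with $\phi$ an extremal. ∎

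## 4. Vector fields, multivector fields and autonomous systems

Let $S$ be a submanifold of one of the phase spaces $Y$. A *field on $S$* is a locally decomposable, integrable $m$-vector field tangent to $S$ and transverse to the fibres over $M$, taken up to a nonvanishing factor. Equivalently, it is a foliation of $S$ whose leaves are locally images of sections. For $m=1$ it is simply a vector field $X$ tangent to $S$ with $dt(X)=1$.

We call $X$ a *solution field* if $i_Xd\Theta_Y=0$ at every point of $S$. By the Lemma, this holds exactly when its integral sections are solutions. The field is *($k$-)holonomic* if these sections are. Conversely, every solution is an integral section of a solution field on some submanifold, for instance its own image.

**Corollary.**

- **(a)** For every submanifold $S\subset J$, the map $\iota_*$ is a bijection from $k$-holonomic solution fields on $S$ to solution fields on $\iota(S)$. It preserves holonomy in both directions.

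- **(b)** Let $m=1$ and let $\mathcal L$ be regular. Then $J$ and $W_L$ each carry exactly one solution field. These fields are holonomic, and their integral curves are all the solutions in $J$ and in $W_L$. If $\mathcal L$ is hyperregular, $F$ carries the field on $J$ to the unique solution field on $P$.

- **(c)** Let $\mathcal L$ be almost regular, and let $F$ restrict to a surjective submersion $S\to S'$ between submanifolds of $J$ and $P_0$. Of two $F$-related fields on $S$ and $S'$, one is a solution field if and only if the other is. For $m=1$, $S$ carries a solution field if and only if $S'$ does. For $m>1$ the same holds locally, near corresponding points.

*Proof.* (a) Apply part 3 to each integral section.

(b) The map $F$ provides local coordinates on $J$. In them the equations for $\Theta_L$ are (7) with $h=H\circ\iota$, an explicit first-order system of ordinary differential equations. This gives existence and uniqueness on $J$. The rest follows from (a) and parts 4 and 5.

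(c) The first claim is part 4. A field on $S'$ lifts locally to $S$ in a product chart of the submersion. In the other direction, take a local section of $S\to S'$ over one fibre of $S'\to M$. The leaves through its image locally form a submanifold that $F$ maps diffeomorphically onto an open subset of $S'$. Push the field forward from this submanifold. For $m=1$ all the conditions on $X$ are affine, so a partition of unity patches the local fields. ∎

**Autonomous systems.** Let $E=\mathbb R\times Q$, with $L$ independent of $t$. Then $J=\mathbb R\times T^{2k-1}Q$ and $P=\mathbb R\times T^*(T^{k-1}Q)$. Each of our three forms is $\vartheta-\mathsf H\,dt$, where $\omega=-d\vartheta$ and $\mathsf H$ are the two-form and the energy of [T, Chapter 3]. We have

$$-\,i_{\partial_t+X}\,d(\vartheta-\mathsf H\,dt)=i_X\omega-d\mathsf H+X(\mathsf H)\,dt .$$

This vanishes if and only if $i_X\omega=d\mathsf H$. A "semispray of type $k$" is a $k$-holonomic field, and one "of type 1" is a holonomic field. So the Corollary gives the autonomous statements, with the choices in (c) made independently of $t$.

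In the hyperregular case, $\iota$ and $F$ identify the three autonomous phase spaces over $T^{k-1}Q$, together with their two-forms and vector fields. They therefore match the sections over $T^{k-1}Q$ whose images are invariant, or invariant and isotropic. This is the Hamilton–Jacobi equivalence of [T, Theorems 4.11 and 4.23].

## 5. Comparison with the printed statements

| Here | Statements of [T] |
|---|---|
| Part 1 | 3.2, 5.3, 6.3 |
| Part 2, (4), Lemma, §4 | 5.9, 6.8 |
| Part 3, Lemma, §4 | 5.13, 5.14, 5.16, 5.20, 6.11, 6.13, 6.16 |
| Parts 4 and 5, (7), Lemma, §4 | 5.23, 5.24, 5.26, 5.29, 5.33, 6.20, 6.21, 6.24, 6.27; direct halves of 5.30, 5.31, 6.25 |
| Corollary (a), (b) | 3.3, 3.8, 3.14, 5.8, 5.18, 5.28, 6.15 |
| Corollary (c) | direct halves of 3.17, 5.32; corrected forms of 6.23, 6.26 |

The coordinate equations in Theorems 5.9 and 6.8 are understood to include the constraint $C_k$, as in their proofs. The section in Proposition 6.21 is $\iota\circ\Upsilon$, as in its proof. The last equation of Theorem 6.24(2) lacks a factor $1/n(ij)$, which the plate example in [T] does include.

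Three accompanying claims cannot be proved as printed, because they are false.

**1. A solution need not belong to a solution field on all of $W_L$.** The last items of Theorems 5.9 and 6.8, and of their analogues, must allow a submanifold, as [T] does elsewhere. Corollary (b) shows that this is unnecessary in regular mechanics. In field theory it is necessary even for hyperregular Lagrangians. Take two fields $u,v$ on $\mathbb R^2$ and

$$L=2u_{11}v_{22}-u_{22}v_{11}-u_{12}v_{12}+\tfrac12(u^2+v^2).$$

The Hessian is invertible, and

$$(\hat p^1_u,\hat p^2_u,\hat p^1_v,\hat p^2_v)=\tfrac32\,(-v_{122},\,v_{112},\,u_{122},\,-u_{112}).$$

So $F$ is linear and surjective on fibres, and $L$ is hyperregular. The Euler–Lagrange equations are $u=v=0$. A solution exists, but solutions cannot foliate $W_L$.

**2. In the almost regular case, a Hamiltonian solution need not lift to a unified solution.** Take $k=2$ and $L=\frac12u^2$. Then $P_0\cong J^1\pi$ and $\Theta_h=\frac12u^2\eta$. The Hamiltonian solutions are the sections with $u=0$ and arbitrary $u_i(x)$. By part 2, every unified solution has $u_i=0$.

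This refutes the converse halves of 3.17, 5.30, 5.31, 5.32 and 6.25. Parts 3 and 4 give the exact replacement: if $F\circ\chi$ is a Hamiltonian solution, then $\iota\circ\chi$ is a unified solution if and only if $\chi$ is $k$-holonomic.

**3. A solution field need not project along $F$.** Take $L=\frac12\sum_{i,j}u_{ij}^2$ on $\mathbb R^2$. The 3-jets of polynomials of degree at most three form a holonomic solution field on $J$. At the origin, the jets of $0$ and $x^3-3xy^2$ have the same image under $F$. Their slopes $\partial_xp^{11}$ are $0$ and $6$, so the field does not project.

This refutes Lemma 6.22, and the projectability used in the proofs of Theorems 6.23 and 6.26. Corollary (c) gives the correspondence for related fields, and local existence in general. For $m>1$ we make no claim about the global existence of integrable fields.
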